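\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\cl}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title[Liftability of log del Pezzo surfaces]{Log and $\Q$-Gorenstein liftability of log del Pezzo surfaces in characteristic five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log del Pezzo surfaces; Lifting to characteristic zero; $\Q$-Gorenstein deformations.}
\subjclass[2020]{Primary 14J26, 14D15; Secondary 14G17, 14J45}

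\begin{document}

\begin{abstract}
We classify the log del Pezzo surfaces of arbitrary Picard rank in characteristic five which are not log liftable over the Witt vectors, and we find all complete local rings over which each of them is log liftable.
We then prove that exactly one log del Pezzo surface in characteristic at least five has obstructed $\Q$-Gorenstein deformations.
We deduce that every log del Pezzo surface in characteristic $p$ has a $\Q$-Gorenstein lift to characteristic zero if and only if $p\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $W=W(k)$ its ring of Witt vectors.
For $p>5$, Lacini \cite{Lac} deduced from his classification that log del Pezzo surfaces of rank one are log liftable over $W$.
Arvidsson, Bernasconi and Lacini \cite{ABL} removed the assumption on the rank, and Kawakami \cite{Kaw} showed that the obstruction space vanishes.

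These results fail for $p=5$.
Nagaoka \cite[Theorem 1.2]{Nag} gave a list of the surfaces of rank one which are not log liftable over $W$ in this characteristic.
Most of them arise from a cuspidal anti-canonical curve, by a construction also studied by Palka and Pe{\l}ka \cite{PP}.

In this paper we treat all Picard ranks and all complete local base rings.
We also ask whether the surfaces which are not log liftable still lift in the sense used in moduli theory.

\begin{defn}\label{def:lift}
Let $S$ be a log del Pezzo surface, $Y\to S$ its minimal resolution, and $E$ the reduced exceptional divisor.
Let $R$ be a complete Noetherian local ring with residue field $k$.
\begin{enumerate}
\item The \emph{log deformation ring} of $S$ is the hull, over $W$, of the functor of deformations of $Y$ together with all components of $E$.
We call $S$ \emph{log liftable over $R$} if $Y$ and these curves have a smooth projective lift over $R$.
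\item For $R$ Artinian, a deformation $\mc S$ of $S$ is \emph{$\Q$-Gorenstein} if it satisfies Koll\'ar's condition: for every $n\in\Z$, the direct image $\omega^{[n]}_{\mc S/R}$ of $\omega^{\otimes n}$ from the smooth locus is flat over $R$ and restricts to $\sO_S(nK_S)$.
In general, a \emph{$\Q$-Gorenstein lift} is a flat projective lift over $R$ whose Artinian truncations are $\Q$-Gorenstein.
\end{enumerate}
\end{defn}

There are two main results. The first one describes log liftability.

\begin{thm}\label{thm:main}
Let $S$ be a log del Pezzo surface of any Picard rank in characteristic five. Then the following hold.
\begin{enumerate}
\item The log deformation ring of $S$ is a formal power series ring over $\Lambda$, where $\Lambda$ is $W$, $W[\sqrt5]$, $W[\zeta_5]$ or $k$.
\item We have $\Lambda\neq W$ if and only if $S$ appears in Table \ref{tab:main}, which also gives $\Lambda$.
\item According to the four values of $\Lambda$, the surface $S$ is log liftable over $R$ always, exactly when $5$ is a square in $R$, exactly when $z^4+z^3+z^2+z+1$ has a root in $R$, or exactly when $5R=0$.
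\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|c|c|c}
No. & Cluster & Dynkin type & Rank & $K_S^2$ & $\Lambda$\\ \hline
1 & $\emptyset$ & $2[2^4]+[3]$ & 1 & $1/3$ & $W[\sqrt5]$\\
2 & $q$ & $2[2^4]+[2,4]$ & 1 & $1/7$ & $W[\zeta_5]$\\
3 & $t_2$ & $[3,2^5]+[2,3,2^2]$ & 1 & $1/143$ & $W[\sqrt5]$\\
4 & $o_1$ & $[2^4]+2[3]+[3,2^2]$ & 2 & $2/21$ & $W[\sqrt5]$\\
5 & $m$ & $[2^4]+[2]+[3]+2[3,2]$ & 1 & $2/15$ & $k$\\
6 & $m,t_2$ & $[2]+[3,2]+[2,4]+[3,2^5]$ & 1 & $2/455$ & $k$\\
7 & $m,m_2$ & $[2^4]+[3]+[2,4]+[2,3,2^2]$ & 1 & $5/231$ & $k$\\
8 & $m,o_1$ & $[2^4]+[2]+2[3]+[4]+[3,2]$ & 2 & $1/15$ & $k$\\
9 & $m,m_2,m_3$ & $[2^4]+[3]+[3,2]+2[2,4]$ & 2 & $2/105$ & $k$\\
10 & $m,m_2,o_1$ & $[2^4]+2[3]+[5]+[2,3,2^2]$ & 2 & $2/165$ & $k$\\
11 & $m,m_2,o_2$ & $[2^4]+2[3]+[2,4]+[4,2^2]$ & 2 & $1/105$ & $k$\\
12 & $q,q',\dots$ & the cusp series & any & & $k$
\end{tabular}
\caption{The surfaces which are not log liftable over $W$.}\label{tab:main}
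\end{table}

The second column lists the points to be blown up on the surface $V$ of \S\ref{subsec:V} in order to obtain the minimal resolution.
Each of Nos.~1--11 is a single surface.
The \emph{cusp series} consists of the log del Pezzo surfaces whose minimal resolution is obtained from that of the Du Val del Pezzo surface of type $2[2^4]$ by at least three blow-ups, all lying over the cusp of its cuspidal anti-canonical curve.

Nos.~1, 2, 5, 6, 7 and the rank one members of No.~12 are the surfaces found in \cite{Nag}.
No.~3 is missing from \cite[Theorem 1.2]{Nag}, so Theorem \ref{thm:main} also corrects the rank one list.
In the notation of \cite[Example 4.2]{Nag}, it is the surface with $(n_t,n_u)=(6,2)$.
By our second result, it is the only surface on the list whose obstruction survives among $\Q$-Gorenstein deformations.

\begin{thm}\label{thm:main2}
Let $S_*$ be the surface No.~3, whose singular points are of types $\frac1{11}(1,7)$ and $\frac1{13}(1,6)$.
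\begin{enumerate}
\item Let $S\not\cong S_*$ be a log del Pezzo surface in characteristic $p\geq5$.
Then the $\Q$-Gorenstein deformations of $S$ over Artinian local $W$-algebras are unobstructed.
In particular, $S$ has a $\Q$-Gorenstein lift over $W$.
\item $S_*$ has a $\Q$-Gorenstein lift over $R$ if and only if $5$ is a square in $R$.
Thus it has one over $W[\sqrt5]$ and none over $W/25W$.
\item For $p=2$ and for $p=3$, there is a log del Pezzo surface of rank one with three cyclic quotient singularities which has a $\Q$-Gorenstein lift over $R$ only if $pR=0$.
\end{enumerate}
Hence all log del Pezzo surfaces in characteristic $p$ have $\Q$-Gorenstein lifts to characteristic zero if and only if $p\geq5$.
\end{thm}

Over $\C$, unobstructedness is due to Hacking and Prokhorov \cite[Proposition 3.1]{HP}, who prove $H^2(S,T_S)=0$.
For $p>5$ the same vanishing holds by \cite{Kaw}, and assertion (1) follows quickly from it.
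The new case is $p=5$, where $H^2(S,T_S)$ can be non-zero.
We do not classify the exceptions for $p=2,3$.

The paper is organized as follows.
Section \ref{sec:pre} collects facts on klt singularities and logarithmic forms, and constructs the surface $V$.
In Section \ref{sec:forms}, we show that a minimal resolution with non-zero obstruction space dominates $V$.
The proof combines residues with one hunt step of Keel and M\textsuperscript{c}Kernan \cite{KM}, and does not use the classifications of \cite{Lac} and \cite{Nag}.
In Section \ref{sec:blowups}, we find all log del Pezzo surfaces whose minimal resolution dominates $V$.
Section \ref{sec:qg} treats $\Q$-Gorenstein deformations.
The main theorems are proved in Section \ref{sec:main}.

\begin{notation}
A \emph{log del Pezzo surface} is a projective klt surface $S$ with $-K_S$ ample, and its \emph{rank} is its Picard rank $\rho(S)$.
Curves are integral.
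As in \cite{Nag}, $[n_1,\dots,n_r]$ is a chain of smooth rational curves of self-intersection numbers $-n_i$, and $2^n$ stands for $n$ entries $2$.
The symbol $[c;T_1,T_2,T_3]$ is a fork with a central $(-c)$-curve, whose branches $T_i$ are read from the center.
Strict transforms keep their names.
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Coefficients of klt singularities}

The dual graph of a klt surface singularity is a chain, or a fork whose branches have determinants $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$; see \cite[\S3.3]{Kol}.
The \emph{coefficient} of an exceptional curve is the negative of its discrepancy.
In a chain of determinant $d$, let $d_i'$ and $d_i''$ be the determinants of the subchains before and after the $i$-th curve.
Then this curve has coefficient $1-(d_i'+d_i'')/d$, and for $i\le j$ the $(i,j)$-entry of the inverse intersection matrix is $-d_i'd_j''/d$.
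For example, $[3,2^n]$ has coefficients
\[
\frac{n+1}{2n+3},\ \frac{n}{2n+3},\ \dots,\ \frac1{2n+3}.
\]
A graph \emph{dominates} the graphs obtained from it by deleting vertices and lowering weights, the weights staying at least two.
These operations do not increase coefficients.
For a connected graph, they strictly decrease the positive ones.

\begin{lem}\label{lem:low}
Consider a klt singularity which is not Du Val.
\begin{enumerate}
\item If some curve of self-intersection $\leq-3$ has coefficient $<1/2$, then the graph is $[3,2^n]$ with $n\ge0$.
\item If all curves of self-intersection $\leq -3$ have coefficient $\leq 6/11$, then the graph is $[3,2^n]$, $[2,3,2^2]$, or one of
\begin{equation}\label{eq:half}
[4],\quad [2,3,2],\quad [3,2^n,3],\quad [2;[2],[2],[2^n,3]].
\end{equation}
\end{enumerate}
In \eqref{eq:half}, the $(-2)$-tips have coefficient $1/4$ and all other curves have coefficient $1/2$.
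\end{lem}

\begin{proof}
The last assertion is a direct computation.
Fix a vertex of weight $\geq3$.
If its weight is $\ge4$ or it has two neighbors, then the graph dominates $[4]$ or $[2,3,2]$ at this vertex.
Otherwise, walk from it to the first vertex which has weight $\geq3$ or is a branch vertex.
This gives one of the last two graphs in \eqref{eq:half}, unless the graph is $[3,2^n]$.
Thus (1) holds.

For (2), consider the graphs
\begin{gather*}
[5],\quad [4,2],\quad [2,3,3],\quad [3;[2],[2],[2]],\\
[2;[2],[3],[3]],\quad [2;[2],[2^2],[3]],\quad [2;[2],[2^2],[2,3]].
\end{gather*}
They have a vertex of weight $\geq3$ with coefficient $\frac35,\frac47,\frac8{13},\frac23,\frac35,\frac59,\frac47$ respectively, so our graph dominates none of them.
Nor does it strictly dominate $[2,3,2^2]$, whose coefficients are $\frac3{11},\frac6{11},\frac4{11},\frac2{11}$.
Hence a weight $\ge4$ forces $[4]$, and a $(-3)$-curve which is not a tip forces $[2,3,2]$ or $[2,3,2^2]$.
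If all $(-3)$-curves are tips, the last three graphs above exclude the forks which are not of type $(2,2,d)$.
\end{proof}

\subsection{Surfaces of del Pezzo type}

A normal projective surface $X$ is \emph{of del Pezzo type} if $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample for some $\Delta\ge0$.
It is equivalent to ask for $-(K_X+\Delta)$ nef and big.
Such a surface is rational, we can run the MMP for any divisor on it, and its birational images are of del Pezzo type \cite[\S2.2]{ABL}.

For a smooth surface $Y$ of del Pezzo type, we write $-K_Y=P+N$ for the Zariski decomposition and $D_Y$ for the sum of the curves $C$ with $K_Y\cdot C\geq0$.
If $\pi\colon Y\to S$ is the minimal resolution of a log del Pezzo surface, then $P=-\pi^*K_S$ and $D_Y$ is the exceptional divisor.

\begin{lem}\label{lem:type}
Let $Y$ be a smooth surface of del Pezzo type.
\begin{enumerate}
\item A negative definite set of curves on $Y$ can be contracted to klt points.
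It is an snc forest of smooth rational curves, in which each $(-1)$-curve meets at most two other curves.
\item $P\cdot D_Y=0$, so $D_Y$ is negative definite.
The coefficient in $N$ of a component of $D_Y$ is at least its coefficient in any graph dominated by $D_Y$.
\item Let $C$ be a $(-1)$-curve such that $C\cdot D_Y\geq3$ or $C+D_Y$ is not snc.
Then $C$ is not a component of $N$, and $N\cdot C<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): The MMP for the sum of the curves contracts exactly these curves.
The exceptional divisor of any resolution of a klt surface is an snc forest of smooth rational curves, and it stays so after contracting a $(-1)$-curve.

(2): Let $K_Y\cdot C\geq0$.
Either $C$ is a component of $N$, or $0\geq P\cdot C+N\cdot C\geq P\cdot C$.
In both cases $P\cdot C=0$.
Thus $K_Y+N$ is orthogonal to the components of $D_Y$, and the negativity lemma gives the bound.

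(3): By (1), (2) and the Hodge index theorem, we have $P\cdot C>0$.
\end{proof}

\subsection{Logarithmic forms and deformations}

For an snc divisor $D$ on a smooth projective surface $Y$, put
\[
\mc H(Y,D)=H^0(Y,\Omega_Y(\log D)\otimes\omega_Y).
\]
This space is dual to $H^2(Y,T_Y(-\log D))$, which contains the obstructions to deforming $(Y,D)$.
The next lemma is the restriction argument used in \cite{Kaw}.

\begin{lem}\label{lem:fib}
Suppose that $p=5$ and that $Y$ has a $\PP^1$-fibration whose fiber $f$ satisfies $D\cdot f\leq3$. Then $\mc H(Y,D)=0$.
\end{lem}

\begin{proof}
A general fiber meets $D$ transversally because $D\cdot f<p$.
The restriction of $\Omega_Y(\log D)\otimes\omega_Y$ to it is an extension of $\sO(D\cdot f-4)$ by $\sO(-2)$.
\end{proof}

\begin{lem}\label{lem:res}
Let $\theta$ be a section of $\Omega_Y(\log D)$ near a component $L$ of $D$, with residue $r\in k$ along $L$.
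For $x\in L\cap(D-L)$, let $r_x$ be the value at $x$ of the residue along the other branch.
Then $rL^2+\sum_x r_x=0$ in $k$.
\end{lem}

\begin{proof}
Take a rational function $g$ of order one along $L$, and apply the residue theorem to the restriction of $\theta-r\,dg/g$ to $L$.
\end{proof}

A line bundle which is numerically trivial on the exceptional divisor of a rational singularity is trivial near it.
So Lemma \ref{lem:res} also applies to forms twisted by such a bundle.

We use the following standard facts on deformations of a smooth rational surface $Y$ together with curves $C_i$, which are lifted as relative Cartier divisors (cf.\ \cite{LS}).
\begin{enumerate}
\item[(D1)] A $(-1)$-curve lifts uniquely to any deformation of $Y$. So it can be added to or omitted from the list of curves.
\item[(D2)] Let $C_i$ have multiplicity $\mu_i$ at $x$.
A deformation of the blow-up at $x$ with the strict transforms of the $C_i$ is the same as a deformation of $(Y,(C_i))$ with a section through $x$, of ideal $I$, such that the equation of the lift of $C_i$ lies in $I^{\mu_i}$.
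\end{enumerate}
When $Y$ has no global vector fields, these functors are pro-representable.
If moreover $\sum C_i$ has normal crossings at $x$, then (D2) adjoins $2-\sum\mu_i$ variables to the deformation ring.

\subsection{The surface $V$}\label{subsec:V}

Let $p=5$.
Blow up $\PP^1_x\times\PP^1_y$ at $(1,1)$, $(0,\infty)$ and $(\infty,0)$, with exceptional curves $a_0$, $b_1$ and $b_4$.
The other seven lines of this quintic del Pezzo surface are
\begin{gather*}
a_1=\{x=1\},\quad a_2=\{y=0\},\quad a_3=\{x=0\},\quad a_4=\{y=1\},\\
b_0=\{xy=1\},\quad b_2=\{y=\infty\},\quad b_3=\{x=\infty\}.
\end{gather*}
With indices in $\Z/5$, the $a_j$ and the $b_j$ form two anti-canonical pentagons, and $a_j$ meets $b_{2j}$.
Let $U$ be the blow-up at the points $a_j\cap b_{2j}$ for $1\le j\le4$, with exceptional curves $s_j$.
Then $U$ is a weak del Pezzo surface of degree one, whose $(-2)$-curves form the chains $A=a_1+\dots+a_4$ and $B=b_1+\dots+b_4$.
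It is the minimal resolution of the Du Val del Pezzo surface of type $2[2^4]$, which is unique up to isomorphism (see \cite[\S2.3]{Nag}).

The pencil $|-K_U|$ is given by
\[
g=\frac{x(x-1)y(y-1)}{xy-1}.
\]
Its members other than the pentagons are irreducible, and are smooth where they meet $a_0$, $b_0$ or $s_j$.
Away from the pentagons, the critical scheme of $g$ is
\begin{equation}\label{eq:crit}
x^2y-2x+1=xy^2-2y+1=0.
\end{equation}
The difference of these equations is $(x-y)(xy-2)$, and $xy-2$ is invertible by the first one.
So, even over $W$, this scheme is $\{x=y,\ x^2+x-1=0\}$.
At $x=y=\varphi$ with $\varphi^2+\varphi=1$, the quadratic part of $g(\varphi+u,\varphi+v)$ is a unit multiple of
\begin{equation}\label{eq:cone}
u^2-\varphi uv+v^2.
\end{equation}
Over $k$ we have $\varphi=2$.
Hence $|-K_U|$ has exactly one irreducible singular member $Q$, and $Q$ has a cusp at $(2,2)$.

Let $V$ be the blow-up of $U$ at the cusp, with exceptional curve $G$.
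Then $Q^2=-3$, $-K_V\sim Q+G$ and $D_V=A+B+Q$.
Contracting $D_V$ gives the surface No.~1.
Let $J$ and $J'$ be the strict transforms of the fibers through the cusp of the $\PP^1$-fibrations $|2a_0+a_1+a_4|$ and $|2s_3+a_3+b_1|$ on $U$.
These fibers are smooth, because a curve through the cusp other than $Q$ has anti-canonical degree at least two.
The first fibration is given by $(x-1)(y-1)$, so $J=\{(x-1)(y-1)=1\}$.
We obtain the following $(-1)$-curves on $V$, to which Lemma \ref{lem:type} (3) applies.
\begin{center}
\begin{tabular}{c|l}
Curve & Intersection with $D_V$\\ \hline
$G$ & tangent to $Q$ at one point\\
$J$ & transversal to $a_2$ and $a_3$ at $a_2\cap a_3$\\
$J'$ & $a_2$, $a_4$, $b_2$\\
$a_0$ & $a_1$, $a_4$, $Q$\\
$s_j$ & $a_j$, $b_{2j}$, $Q$
\end{tabular}
\end{center}

We name the points
\begin{gather*}
q=G\cap Q,\qquad t_j=a_j\cap s_j\ \ (j=2,3),\\
o_1=a_1\cap a_2,\qquad m=a_2\cap a_3,\qquad o_2=a_3\cap a_4.
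\end{gather*}
Let $G'$ and $F$ be the exceptional curves over $q$ and $m$.
Put $q'=Q\cap G\cap G'$ and $m_j=F\cap a_j$ for $j=2,3$, and let $F_j$ be the exceptional curve over $m_j$.

Every symmetry of the graph of lines on the quintic surface comes from an automorphism.
So $a_j\mapsto b_j$, $b_j\mapsto a_{-j}$ defines an automorphism $\tau$ of $V$ of order four.
It fixes $q$ and exchanges $A$ and $B$.
Its square exchanges $o_1$ with $o_2$, $t_2$ with $t_3$, and $m_2$ with $m_3$.

\section{Surfaces with non-zero obstruction space}\label{sec:forms}

In this section we assume $p=5$ and prove the following.

\begin{prop}\label{prop:dominate}
Let $Y$ be a smooth surface of del Pezzo type with $\mc H(Y,D_Y)\neq0$.
Then there is a birational morphism $Y\to V$.
\end{prop}

\begin{proof}
We may assume that the hypothesis fails after contracting any $(-1)$-curve, and we show that $Y\cong V$.
Fix $0\neq\eta\in\mc H(Y,D_Y)$, and let $D\leq D_Y$ be the sum of the curves along which $\eta$ has non-zero residue.

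\textbf{Step 1}: \emph{There is no $(-1)$-curve $C$ with $C+D$ snc and $C\cdot D\leq2$.}

Otherwise, contract $C$ to get $Y'$.
The image $D'$ of $D$ has normal crossings, and $\eta$ extends to a section of the vector bundle $\Omega_{Y'}(\log D')\otimes\omega_{Y'}$.
Its residues are non-zero sections of $\omega_{Y'}$ on the normalizations of the components of $D'$.
Hence $D'\leq D_{Y'}$, contrary to the choice of $Y$.

\textbf{Step 2}: \emph{The contraction $S$ of $D$ is a log del Pezzo surface of rank one.}

Suppose that $\rho(S)\geq2$, and contract a $K_S$-negative extremal ray.
A fibration contradicts Lemma \ref{lem:fib}.
A birational contraction gives a $(-1)$-curve $C$ with $C+D$ negative definite, which contradicts Step 1 and Lemma \ref{lem:type} (1).

\textbf{Step 3}: \emph{The $(-2)$-curves in $D$.}

Let $L_1,\dots,L_n$ be a chain of $(-2)$-curves which starts at a tip of $D$ and contains no branch vertex of $D$.
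By Lemma \ref{lem:res}, the residues along it are $r,2r,\dots,nr$.
Hence $n\leq4$.
If a further component of $D$ meets $L_n$, its residue at the intersection point is $(n+1)r$.
The same lemma shows that the determinant of each Du Val point of $S$ is divisible by five.
So every Du Val point has type $[2^4]$.
Let $l$ be their number.

Suppose that $S$ has no other singular points.
Then $l\leq2$ and $h^0(-K_Y)\geq2$.
Choose $0\neq s\in H^0(-K_Y)$, vanishing on one of the chains if $l=2$.
Then $s\eta$ is a non-zero logarithmic $1$-form with poles on at most one chain $[2^4]$.
As $H^0(\Omega_Y)=0$, its residues give a non-trivial linear relation among the curves of this chain in $H^1(\Omega_Y)=\operatorname{Pic}Y\otimes k$.
This is impossible, since a sublattice of square-free determinant is primitive.

\textbf{Step 4}: \emph{The hunt step.}

Among the components of $D$ of self-intersection $\leq-3$, take $\Gamma$ with the largest coefficient $e$.
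Suppose for the moment that $e<1/2$.
Then $\Gamma$ lies in a chain $[3,2^n]$ with $n\leq4$, and $e=\frac{n+1}{2n+3}$.
The non-Du Val points have types $[3,2^{n_i}]$ with $n_i\leq n$, and
\[
K_S^2=K_Y^2+K_Y\cdot N=9-4l-\sum_i\frac{2(n_i+1)^2}{2n_i+3}.
\]
Therefore:
\begin{itemize}
\item[$(*)$] If $e<1/2$, then $K_S^2$ has odd numerator, and its denominator divides $\operatorname{lcm}(3,5,\dots,2n+3)$.
\end{itemize}
We shall compare this with the formula $K_S^2=(K_S\cdot C_S)^2/C_S^2$, where $C_S$ is the image in $S$ of a curve $C\not\subset D$.

The contraction $T$ of $D-\Gamma$ has rank two.
Its extremal ray other than that of $\Gamma$ is $\Gamma$-positive and hence $K_T$-negative.
Suppose that this ray defines a fibration with fiber $f$, and put $h=\Gamma\cdot f$.
Then $h\geq4$ by Lemma \ref{lem:fib}, and $he<2$.
So $e<1/2$, and either $h=4$, or $h=5$ and $n=0$.
Now $K_S^2=(2-he)^2/(h^2e)$ equals $\frac1{4(n+1)(2n+3)}$ or $\frac1{75}$ respectively, contrary to $(*)$.

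Hence the ray is spanned by the image of a $(-1)$-curve $C$ such that $C+D-\Gamma$ is negative definite.
We have $C\cdot(D-\Gamma)\leq2$ and $N\cdot C<1$.
As $e\geq1/3$, we get $C\cdot\Gamma\in\{1,2\}$.

\textbf{Case 1}: $C\cdot\Gamma=1$ and $C\cdot(D-\Gamma)\leq1$.

By Step 1, $C$ passes through the intersection point of $\Gamma$ with a neighbor $L$.
The coefficients of $\Gamma$ and $L$ have sum less than one.
In view of the last two graphs in \eqref{eq:half}, the connected component of $D-\Gamma$ containing $L$ is then a chain of $(-2)$-curves as in Step 3, say of length $j\le4$.
The restriction of $\eta$ to $C$ has at most one simple pole.
So it is a section of a line bundle of degree $-2$, and it vanishes.
Its residue is $jr+(j+1)r$, whence $j=2$.

Thus $L$ has coefficient $2e/3$, and $e<3/5$.
Comparing with $[4,2^2]$, $[2^2,3,2^2]$, $[3,3,2]$ and $[3;[2],[2],[2]]$, we see that $\Gamma$ lies in $[3,2^2]$ or $[2,3,2^2]$.
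In the first case $-K_S\cdot C_S=2/7$ and $C_S^2=6/7$, so $K_S^2=2/21$, contrary to $(*)$.
In the second case $-K_S\cdot C_S=1/11$ and $C_S^2=13/11$, so $K_S^2=1/143$.
But here $e=6/11$.
By Lemma \ref{lem:low} (2) and Step 3, no coefficient of $N$ has denominator divisible by $13$, a contradiction.

\textbf{Case 2}: $C\cdot\Gamma=1$ and $C\cdot(D-\Gamma)=2$.

The two other curves meeting $C$ are not both $(-2)$-curves, by negative definiteness.
They do not both have self-intersection $\leq-3$, since $N\cdot C<1$.
Call them $L$ and $\Gamma'$, with $L^2=-2$.
As $[2,2,1,3]$ is not negative definite and $\Gamma'$ has coefficient less than $1/2$, the curve $\Gamma'$ is a $(-3)$-curve and $L$ meets no $(-2)$-curve of $D$.
By Step 3, $L$ is not isolated in $D$, so its coefficient is at least $1/5$.
Hence $e<1/2$ and $L$ lies in a chain $[3,2]$.
Then $n\geq1$, and $N\cdot C<1$ forces $\Gamma'$ to be an isolated $(-3)$-curve.

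If $L$ meets $\Gamma$, then $n=1$, $-K_S\cdot C_S=1/15$ and $C_S^2=11/15$, so $K_S^2=1/165$.
Otherwise $-K_S\cdot C_S=\frac7{15}-e$ and $C_S^2=e-\frac1{15}$, so $K_S^2=\frac1{75},\frac8{1995},\frac1{765},\frac1{2640}$ for $n=1,2,3,4$.
All these values contradict $(*)$.

\textbf{Case 3}: $C\cdot\Gamma=2$.

Here $e<1/2$, and every positive coefficient of $N$ is at least $\frac1{2n+3}=1-2e$.
So any other component of $D$ meeting $C$ lies in a chain $[2^4]$.
By negative definiteness there is at most one such component, and it is a tip.
If there is one, then $C_S^2=4e-\frac15$ and
\[
K_S^2=\frac5{(2n+3)(18n+17)},
\]
which contradicts $(*)$ for each $0\le n\leq4$.
Hence $C\cdot D=2$.

By the Riemann--Roch theorem there is an effective divisor $H\sim K_Y+\Gamma+C$.
It is orthogonal to $\Gamma$ and $C$.
The divisor $M=\Gamma+2C$ is nef with $M^2=1$ and $M\cdot H=0$.
Suppose that $H\neq0$.
By the Hodge index theorem, $H\cdot C'<0$ for some component $C'$ of $H$.
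Any such $C'$ is disjoint from $\Gamma+C$, and so is a $(-1)$-curve with $H\cdot C'=-1$.
We have
\[
P\cdot C'\leq P\cdot H=P\cdot C-K_S^2<1-2e.
\]
Thus $N\cdot C'>2e$, and $C'\cdot D\geq3$.
The curve $C'$ meets the components of $D$ orthogonal to $M$ at most twice, by Lemma \ref{lem:type} (1).
Hence $n\ge1$ and $C'$ meets the neighbor $L$ of $\Gamma$.

Now $H\cdot L=1$, and $L$ is not a component of $H$.
So $C'$ is unique and has multiplicity one in $H$.
Then $(H-C')\cdot C'=0$ and $(H-C')^2=H\cdot(H-C')\geq0$, which gives $H=C'$.
In particular $K_Y^2=K_Y\cdot H=-1$, and $D$ has ten components.
Every component $D_i\neq\Gamma,L$ satisfies $C'\cdot D_i=K_Y\cdot D_i$.
So $D$ has exactly two $(-3)$-curves other than $\Gamma$, and both meet $C'$.
Let them lie in $[3,2^{n_1}]$ and $[3,2^{n_2}]$ with $n\geq n_1\geq n_2$.
The inequality $N\cdot C'<1$ leaves $(n,n_1,n_2)=(1,0,0)$, $(1,1,0)$ and $(2,0,0)$.
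Then $4l=6$ or $5$, which is absurd.

Therefore $-K_Y\sim\Gamma+C$ and $K_Y^2=0$.
The eight components of $D-\Gamma$ are $(-2)$-curves disjoint from $\Gamma+C$, and they form $2[2^4]$.
Contracting $C$ gives $U$, and the image of $\Gamma$ is an irreducible anti-canonical curve which is singular at the image of $C$.
Hence $Y\cong V$.
\end{proof}

\section{Blow-ups of $V$}\label{sec:blowups}

We keep the assumption $p=5$.
A \emph{cluster} $\cl$ is the set of centers, possibly infinitely near, of a sequence of blow-ups $V(\cl)\to V$.
We call it \emph{admissible} if $V(\cl)$ is of del Pezzo type.
Subclusters of an admissible cluster are admissible.
We begin with centers over the cusp.

\begin{lem}\label{lem:cusp}
Let $Y\to U$ be a sequence of blow-ups over the cusp, with $Y$ of del Pezzo type.
At each stage, the reduced total transform $\Sigma$ of $Q$ is the support of an effective anti-canonical divisor $Z$, and the next center has multiplicity at least two on $Z$.
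In particular, $D_Y\leq A+B+\Sigma$, and the second and third centers are $q$ and $q'$.
\end{lem}

\begin{proof}
On $U$ we take $Z=Q$.
Blowing up a point of multiplicity at least two preserves the first assertion.
Suppose that we blow up a point of multiplicity one, lying on the component $Z_1$, with exceptional curve $F_x$.
Then the strict transform of $Z$ is anti-canonical.

Let $M$ be the pullback of $-K_U$ and $E_i$ the total transforms of the earlier exceptional curves.
Let $d$ and $\mu_i\geq0$ be the multiplicities of $Z_1$ in the total transform of $Q$ and in $E_i$.
The class $v=dM-\sum\mu_iE_i$ has degree one on $Z_1$ and zero on the other components of $\Sigma$.
Since $Z\sim M-\sum E_i$, we get $d-\sum\mu_i=v\cdot Z=1$, and so $v^2\geq1$.
Now $v-F_x$ is non-zero, has non-negative square, and is orthogonal to every component of the strict transform of $Z$.
By the Hodge index theorem, this anti-canonical divisor is not big, a contradiction.

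Finally, a component of $D_Y$ not in $\Sigma$ is disjoint from $\Sigma$, and so lies in $A+B$.
After one and two blow-ups, $Z$ is $Q+G$ and $Q+G+G'$.
\end{proof}

\begin{lem}\label{lem:first}
Up to the action of $\tau$, an admissible point $x\in V$ is one of $q$, $o_1$, $m$, $t_2$.
\end{lem}

\begin{proof}
If $x\in G$, then $x=q$ by Lemma \ref{lem:cusp}.
If $x\notin A\cup B\cup G$, then $x$ is a smooth point of a member of $|-K_U|$, on its only component of positive degree.
The anti-canonical divisor of the blow-up of $U$ at $x$ is then nef of square zero, so $x$ is not admissible.

It remains to treat a smooth point $x$ of $A$, say on $a_j$.
Let $F_x$ be the exceptional curve, and let $\alpha$ and $\gamma$ be the coefficients of $a_j$ and $Q$ in $N$ on $V(x)$.
Suppose that a curve $C\neq a_j,Q$ has $K\cdot C>0$.
Its image in $V$ is $K_V$-negative, so $C\cdot F_x\geq2$.
As $a_j$ and $C$ have coefficients at least $1/3$, this contradicts Lemma \ref{lem:type} (3) for $F_x$.
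Therefore
\[
0<P^2=K^2+K\cdot N\leq-1+\alpha+\gamma .
\]
If $x\notin s_j$, this contradicts Lemma \ref{lem:type} (3) for $s_j$.
So $x\in s_j$, and $s_j$ becomes a $(-2)$-curve joining $Q$ to $b_{2j}$.
If $j=1$ or $4$, then $Q$ lies in a fork, so $\gamma\geq1/2$ by Lemma \ref{lem:low} (1).
This contradicts Lemma \ref{lem:type} (3) for $G$.
\end{proof}

\begin{prop}\label{prop:list}
The log del Pezzo surfaces whose minimal resolution dominates $V$ are exactly those in Table \ref{tab:main}.
\end{prop}

\begin{proof}
The clusters in Table \ref{tab:bad} are not admissible.
In each row, the indicated curve $C$ remains a $(-1)$-curve satisfying the hypothesis of Lemma \ref{lem:type} (3).
The last column gives lower bounds for coefficients of $N$, by Lemmas \ref{lem:low} (1) and \ref{lem:type} (2), and they imply $N\cdot C\geq1$.
To read them off, note that $G$, $J$ and $s_j$ become $(-2)$-curves when $q$, $m$ and $t_j$ respectively are blown up, and that $J\cdot G=1$.
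For instance, $Q+G+J$ is a chain $[4,2,2]$ in the second row.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l}
Cluster & $C$ & Lower bounds\\ \hline
$q,o_1$ & $s_2$ & $Q:\frac47,\ a_2:\frac37$\\
$q,m$ & $s_2$ & $Q:\frac35,\ a_2:\frac25$\\
$q,t_3$ & $s_2$ & $Q:\frac23,\ a_2:\frac4{11}$\\ \hline
$b_1\cap b_2$, a node of $A$ & $J'$ & $b_2:\frac37$, $a_2$ and $a_4$ together: $\frac47$\\
$b_2\cap b_3$, $m$ & $J'$ & $b_2:\frac25,\ a_2:\frac25,\ a_4:\frac15$\\
$t_2$, an admissible point of $B$ & $G$ & $Q:\frac12$\\ \hline
$t_2,t_3$ & $G$ & $Q:\frac12$\\
$o_1,o_2$ & $a_0$ & $a_1:\frac13,\ a_4:\frac13,\ Q:\frac13$\\
$o_1,t_2$ & $J$ & $a_2:\frac35,\ a_3:\frac25$\\
$o_1,t_3$ & $J$ & $a_2:\frac12,\ a_3:\frac12$\\
$m,m_2,t_j$ $(j=2,3)$ & $a_0$ & $a_1:\frac27,\ a_4:\frac3{11},\ Q:\frac6{13}$\\ \hline
$o_1$, the point above it on $a_1$ & $a_0$ & $a_1:\frac12,\ a_4:\frac2{11},\ Q:\frac13$\\
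$o_1$, any other point above it & $J$ & $a_2:\frac35,\ a_3:\frac25$\\
$t_2$, the point above it on $a_2$ & $J$ & $a_2:\frac35,\ a_3:\frac25$\\
$t_2$, any other point above it & $G$ & $Q:\frac12$\\
$m$, a point of $F\setminus\{m_2,m_3\}$ & $s_2$ & $a_2:\frac23,\ Q:\frac13$\\
$m,m_2$, a point of $F_2$ & $s_2$ & $a_2:\frac23,\ Q:\frac13$
\end{tabular}
\caption{Clusters which are not admissible.}\label{tab:bad}
\end{table}

Let $V(\cl)$ be the minimal resolution of a log del Pezzo surface.
If $q\in\cl$, then all points of $\cl$ lie over $q$, by Lemma \ref{lem:first} and the first block of Table \ref{tab:bad}.
We get No.~2 or No.~12.
Otherwise, by the second block, we may assume that $\cl$ lies over $A$.
By the last block, $\cl\subset\{o_1,o_2,t_2,t_3,m,m_2,m_3\}$.
The third block now leaves, up to $\tau^2$, the clusters of Nos.~1 and 3--11, and $\{m,m_2,m_3,o_1\}$.
In the last cluster, the $(-1)$-curve $F_2$ meets curves of coefficients at least $3/5$ and $2/5$.
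This is impossible on the minimal resolution of a log del Pezzo surface.

Conversely, let $Y=V(\cl)$ be as in one of Nos.~1--11.
Let $D$ be the sum of those curves named in \S\ref{subsec:V} which have self-intersection $\leq-2$ on $Y$.
It has the Dynkin type in Table \ref{tab:main}.
Let $\pi\colon Y\to S$ be its contraction.
In Nos.~1, 2, 3 and 6, $S$ has rank one, and $-K_S$ has degree $\frac13,\frac17,\frac1{13},\frac1{13}$ on $G,G',G,G$ respectively.
So $-K_S$ is ample.

For the other rows, the relations $\sum_{j=0}^4a_j\sim Q+2G$ and $J+G\sim2a_0+a_1+a_4$ on $V$ give
\[
-3K_Y\sim\Theta=Q+a_1+2a_2+2a_3+a_4+J+2F+F_2+F_3,
\]
where we omit curves which are not present on $Y$.
The components of $\Theta$ not in $D$ have $(-K_S)$-degree $\frac27,\frac15,\frac5{77},\frac1{10},\frac1{35},\frac2{55},\frac1{35}$ in Nos.~4, 5, 7, 8, 9, 10, 11 respectively.
Hence $-K_S$ is nef and big with the stated square, and $Y$ is of del Pezzo type.

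Suppose that a curve $C\not\subset D$ has $(-K_S)$-degree zero.
Remove $Q$ from $\Theta$, and also remove $a_1$ if $o_1\in\cl$ and $a_4$ if $o_2\in\cl$.
The rest is connected and not contracted by $\pi$.
So it lies in the support of $\pi^*\pi_*\Theta$, and it is disjoint from $C$.
By Lemma \ref{lem:type} (1), $0\le\Theta\cdot C\leq2$.
As this number is divisible by three, $C$ is a $(-2)$-curve disjoint from $\Theta$.

We claim that $C$ is disjoint from $B$.
The surface No.~1 is not log liftable over $W$, by \cite[Proposition 6.8]{Nag} or by Lemma \ref{lem:rings} (1) below, which uses only Section \ref{sec:pre}.
So there is $0\neq\eta\in\mc H(V,D_V)$.
It has a pole along $b_2$, by Lemma \ref{lem:fib} for $|2b_0+b_1+b_4|$.
By Lemma \ref{lem:res}, its residues along all components of $B$ are nowhere zero.
Its pullback to $Y$ has logarithmic poles only along the strict transform of $D_V$, because of the twist by $\omega_Y$.
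If $C$ met $B$, it would do so once, and $\eta|_C$ would be a $1$-form with exactly one simple pole.
This proves the claim.

Let $\mu$ be the multiplicity of the image of $C$ in $V$ at the point $o_i\in\cl$, with $\mu=0$ if there is no such point.
On the surface No.~1, the image of $C$ has anti-canonical degree $\mu$ and self-intersection $\mu^2-2+\frac{16}5\mu^2$.
That surface has rank one and $K^2=1/3$, so this number is $3\mu^2$.
We get $3\mu^2=5$, which is absurd.
Hence $-K_S$ is ample.

Finally, No.~12 contains surfaces of every rank $r\geq1$.
Indeed, blow up $r$ general points on the exceptional curve over $q'$ and contract $2[2^4]+[r+1;[2],[3],[5]]$.
Then $-K_S$ is linearly equivalent to the sum of the $r$ new curves.
It has positive degree on each of them, and every other curve meets this sum.
\end{proof}

\section{$\Q$-Gorenstein deformations}\label{sec:qg}

Let $S$ be a log del Pezzo surface.
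We first treat local questions.
Deformations of an isolated singularity, and Koll\'ar's condition, can be studied on the complete local ring.

At a point of index $\ell$, a trivialization of $\omega_S^{[\ell]}$ defines the $\Z/\ell$-graded \emph{index one cover} $\bigoplus_{n\in\Z/\ell}\omega_S^{[n]}$.
After lifting the trivialization, a $\Q$-Gorenstein deformation gives a graded deformation of this ring, and is its degree zero part.

\begin{lem}\label{lem:local}
If $p\geq5$, then the $\Q$-Gorenstein deformations of a klt surface singularity are unobstructed.
\end{lem}

\begin{proof}
The index one cover is Gorenstein, and we claim that it is smooth or Du Val.
If $p\nmid\ell$, it is klt, being a tame cover which is \'etale in codimension one.
Suppose that $p\mid\ell$.
By \cite[Theorem 1.1]{Har}, a klt surface singularity with $p\ge5$ is strongly $F$-regular unless $p=5$ and it is a fork of type $(2,3,5)$.
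The determinant of such a fork is prime to $30$, so this case does not occur.
Index one covers of strongly $F$-regular singularities are strongly $F$-regular for any index \cite[Theorem C]{Car}.
This proves the claim.

Thus a graded deformation of the cover is a hypersurface with a homogeneous equation, and we lift it by lifting the equation.
Away from the closed point, the lift is a $\mu_\ell$-torsor over its degree zero part.
Its dualizing module is free on a homogeneous generator, of the same degree as on the closed fiber.
By duality, its part of degree $n$ agrees there with the $n$-th power of the dualizing sheaf of the degree zero part.
The graded parts are flat with $S_2$ fibers, so Koll\'ar's condition holds.
\end{proof}

A singularity whose graph is a chain is formally toric, of some type $\frac1r(1,a)$, in any characteristic \cite[\S2]{LN}.
Following \cite{AK}, we call it \emph{residual} if $\gcd(r,a+1)^2<r$.

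\begin{lem}\label{lem:partial}
Let $\pi\colon X\to S$ be the minimal resolution of the non-Du Val points only, with exceptional divisor $D'$. The following hold for every $p$.
\begin{enumerate}
\item A deformation of $(X,D')$ blows down to a $\Q$-Gorenstein deformation of $S$.
\item If all non-Du Val points are residual, then every $\Q$-Gorenstein deformation arises in this way. The same holds for formal deformations.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Write $\pi^*K_S=K_X+N$ and put $L_n=nK_X+\lceil(n-1)N\rceil$.
The relative Kawamata--Viehweg vanishing theorem for birational morphisms of surfaces \cite[Theorem 10.4]{Kol} gives $R^1\pi_*\sO_X(L_n)=0$.
Since $\lfloor N\rfloor=0$, we have $L_n\geq\lfloor\pi^*(nK_S)\rfloor$, and so $\pi_*\sO_X(L_n)=\sO_S(nK_S)$.
The same formula defines a line bundle on any deformation of $(X,D')$.
By the vanishing, its direct image is flat and restricts to $\sO_S(nK_S)$.
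Hence this direct image is $\omega^{[n]}$.

(2): Put $w=\gcd(r,a+1)$ and $\ell=r/w>w$.
For the toric trivialization, the index one cover is $\{xy=z^w\}$, and the degree of $z$ generates $\Z/\ell$.
Its first order deformations are spanned by the $z^i$ with $0\leq i<w$, and none of these has the degree of the equation.
By induction on the length of the base, every graded deformation is isomorphic to the toric one.
These isomorphisms can be chosen compatibly in a formal deformation.
So we can glue in the toric minimal resolution.
\end{proof}

We next show that twisted forms have at most logarithmic poles over the non-Du Val points.
For extension theorems of this kind, see \cite{Gra} and \cite{Kaw}.

\begin{lem}\label{lem:ext}
Let $p=5$, and let $E\subset Y$ be the exceptional divisor of the minimal resolution of a klt point which is not Du Val.
Then every section $\eta$ of $\Omega_Y\otimes\omega_Y$ on $Y\setminus E$ extends to a section of $\Omega_Y(\log E)\otimes\omega_Y$.
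\end{lem}

\begin{proof}
Take the least effective divisor $Z=\sum z_iE_i$ such that $\eta$ is a section of $\Omega_Y(\log E)(L)$, where $L=K_Y+Z$.
If $z_i=0$, then $L\cdot E_i\geq0$.
If $z_i>0$, then $\eta|_{E_i}\neq0$.
The bundle $\Omega_Y(\log E)|_{E_i}$ is an extension of $\sO$ by $\sO(v_i-2)$, where $v_i$ is the valence of $E_i$.
So $L\cdot E_i\geq0$ again, unless $E_i$ is the center $E_0$ of a fork and $L\cdot E_0=-1$.
If $L$ is nef on $E$, then the negativity lemma bounds $z_i$ by the coefficient of $E_i$, and $Z=0$.

Suppose now that $z_0>0$ and $L\cdot E_0=-1$.
Then the residue along $E_0$ vanishes, and $\eta|_{E_0}$ is a nowhere vanishing twisted logarithmic form on $E_0$.
So the residues along the three neighbors of $E_0$ are non-zero.
Let $d_1,d_2,d_3$ be the determinants of the branches.
By Lemma \ref{lem:res}, $L$ is not numerically trivial on a branch with $5\nmid d_i$.

Let $\widehat E$ be the $\Q$-divisor on $E$ which contains $E_0$ with multiplicity one and is orthogonal to the branches.
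Its multiplicities on the $i$-th branch are at least $1/d_i$.
With $\delta=-\widehat E^2$, adjunction gives
\[
-1+\sum_{5\nmid d_i}\frac1{d_i}\ \leq\ L\cdot\widehat E\ =\ 1-\sum_{i=1}^3\frac1{d_i}-(z_0-1)\delta\ <\ 0 .
\]
Hence $(d_1,d_2,d_3)=(2,3,5)$ and $(z_0-1)\delta\leq4/30$.
The determinant $30\delta$ of the fork is prime to $30$, and it is one only for the Du Val graph $E_8$.
Thus $30\delta\geq7$ and $z_0=1$.

Now $Z-E$ is supported on the branches.
It is nef on each branch and has positive degree on its tip.
So all its multiplicities on the branches are negative, and $Z=E_0$.
Then $L\cdot E_0=-2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:unobs}
Let $Y\to S$ be the minimal resolution and $D'$ the exceptional divisor over the non-Du Val points.
Suppose that $p>5$, or that $p=5$ and $\mc H(Y,D')=0$.
Then the $\Q$-Gorenstein deformations of $S$ are unobstructed.
\end{prop}

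\begin{proof}
Fix a $\Q$-Gorenstein deformation and a small extension of its base.
By Lemma \ref{lem:local}, we can choose $\Q$-Gorenstein liftings at the non-Du Val points.
Elsewhere, local liftings exist and all of them are $\Q$-Gorenstein.
Let $\mc T$ be the subcomplex of $\tau_{\leq1}R\mc{H}om(\Omega_S,\sO_S)$ obtained by discarding the first cohomology sheaf at the non-Du Val points.
It governs the liftings which are locally isomorphic to the chosen ones at those points.
So the obstruction to finding such a global lifting lies in $\mathbb H^2(S,\mc T)$.
This group is the quotient of the usual gluing obstruction space $H^2(S,T_S)$ by the image of the local deformations of the Du Val points (cf.\ \cite[\S4]{LN}).

By Serre duality, $\mathbb H^2(S,\mc T)$ is dual to $\operatorname{Hom}(\mc T,\omega_S)$.
Away from the non-Du Val points, $\Omega_S$ is torsion-free of projective dimension at most one, so $R\mc Hom(\mc T,\omega_S)=\Omega_S\otimes\omega_S$.
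Near the non-Du Val points, $\mc T=T_S$.
Hence $\operatorname{Hom}(\mc T,\omega_S)$ consists of the sections of $(\Omega_S\otimes\omega_S)^{**}$ which lie in $\Omega_S\otimes\omega_S$ at each Du Val point.

For $p>5$, \cite[Theorem 1.2]{Kaw} gives $H^0(S,(\Omega_S\otimes\sO_S(-L))^{**})=0$ for every big Weil divisor $L$ on a log canonical projective surface $S$ with $\kappa(K_S)=-\infty$.
We take $L=-K_S$.
For $p=5$, the pullback to $Y$ of a section as above is regular over the Du Val points, because K\"ahler differentials pull back and the resolution is crepant there.
By Lemma \ref{lem:ext}, it lies in $\mc H(Y,D')=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

We assume $p=5$ until Example \ref{eg:2}.
That a log lift of No.~1 requires $\sqrt5$ was discovered in \cite[Proposition 6.8]{Nag}.
We need the exact deformation rings.

\begin{lem}\label{lem:rings}
The following pairs have the indicated universal deformation rings.
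\begin{enumerate}
\item $(V,A+B+Q)$: $W[\sqrt5]$.
\item $(V(q),A+B+Q+G)$: $W[\zeta_5]$.
\item $(V(q,q'),A+B+Q+G+G')$: $k$.
\item $(V(m),A+B+Q+J)$: $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent bundle of the quintic del Pezzo surface has no cohomology.
By (D1) and (D2), the deformation ring of $(U,A+B)$ is $W$.
The universal family is given by the construction of \S\ref{subsec:V} over $W$.

(1): As $H^1(U,-K_U)=0$, the lifts of $Q$ are the level curves of $g$.
By (D2), we have to choose a section in the critical scheme \eqref{eq:crit}, and this determines the level.
So the ring is $W[\varphi]$ with $\varphi^2+\varphi=1$, that is, with $(2\varphi+1)^2=5$.

(2): We have to choose a section in the intersection of the lifts of $Q$ and $G$.
By \eqref{eq:cone}, the ring is $W[\varphi][z]/(z^2-\varphi z+1)=W[\zeta_5]$.

(3): Over $W[\zeta_5]$, the lifts of $G'$ and $Q$ meet that of $G$ at $z=\zeta_5$ and at $z=\zeta_5^{-1}$.
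So the ring is $W[\zeta_5]/(\zeta_5-\zeta_5^{-1})=k$.

(4): Over $W[\varphi]$, the lift of $J$ is $\{(x-1)(y-1)=(\varphi-1)^2\}$.
It has to contain the section $x=y=0$.
So the ring is $W[\varphi]/(\varphi-2)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be the minimal resolution of $S$.
If $S$ is not in Table \ref{tab:main}, then $\mc H(Y,D_Y)=0$ by Propositions \ref{prop:dominate} and \ref{prop:list}.
So the log deformation ring is a power series ring over $W$.

Nos.~1, 2 and 5 are the pairs (1), (2) and (4) of Lemma \ref{lem:rings}.
Nos.~3 and 4 are obtained from the pair (1), and Nos.~6--11 from the pair (4), by adding $(-1)$-curves to the divisor and blowing up nodes.
By (D1) and (D2), the ring does not change.
For No.~12, the total transform of $Q$ on $V(q,q')$ is snc.
By Lemma \ref{lem:cusp}, $D_Y$ differs from $A+B+\Sigma$ only by $(-1)$-curves.
So Lemma \ref{lem:rings} (3), (D1) and (D2) give a power series ring over $k$.
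This proves (1) and (2).

Formal lifts of $(Y,D_Y)$ are algebraizable because $H^2(Y,\sO_Y)=0$.
Hence $S$ is log liftable over $R$ if and only if there is a local $W$-algebra homomorphism $\Lambda\to R$.
This is (3).
\end{proof}

The surface No.~6 needs a separate argument.
The idea is that resolving a deformation of a node requires a double cover of the base, as in \cite{Art} and \cite{BW}, and that this cover accounts for $\sqrt5$.

\begin{lem}\label{lem:six}
The $\Q$-Gorenstein deformations of No.~6 are unobstructed.
\end{lem}

\begin{proof}
Let $Y=V(m,t_2)$ and $D'=D_Y-J$, and let $Y\to X$ be the contraction of the $(-2)$-curve $J$.
The non-Du Val points have types $\frac15(1,2)$, $\frac17(1,2)$ and $\frac1{13}(1,6)$, which are residual.
By Lemma \ref{lem:partial}, it suffices to show that the hull $R_X$ of the deformation functor of $(X,D')$ is $W$.

The deformation ring of $(Y,D_Y)$ is $k$.
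That of $(Y,D')$ is $W[\sqrt5]$, since $m$ and $t_2$ are nodes of $A+B+Q+s_2$.
Blowing down gives a homomorphism $R_X\to W[\sqrt5]$.
It remains to show that $(X,D')$ has no non-trivial deformation over $k[\varepsilon]/(\varepsilon^2)$, for then $R_X$ is a quotient of $W$.

At the node, such a deformation has the form $xy=z^2-\lambda\varepsilon$ with $\lambda\in k$.
If $\lambda=0$, it is the blow-down of a first order deformation of $(Y,D_Y)$, and so it is trivial.
Suppose that $\lambda\neq0$, and pull back to $k[u]/(u^4)$ by $\lambda\varepsilon=u^2$.
A small resolution of the threefold $\{xy=z^2-u^2\}$ then gives a deformation of $(Y,D')$.
It is induced by a homomorphism $W[\sqrt5]\to k[u]/(u^4)$.
The image of $\sqrt5$ has square zero, so it lies in $(u^2)$.
Hence this deformation is trivial modulo $u^2$, and $J$ lifts modulo $u^2$.
This is impossible, because $J$ has normal bundle $\sO(-1)^{\oplus2}$ in the small resolution.
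\end{proof}

Finally we construct the surfaces in characteristics two and three.

\begin{eg}\label{eg:2}
Let $p=2$, and blow up the seven points of $\PP^2(\F_2)$.
Name the seven $\F_2$-lines $L_0,\dots,L_6$ so that
\[
\{L_0,L_1,L_2\},\quad\{L_0,L_3,L_4\},\quad\{L_0,L_5,L_6\},\quad\{L_1,L_3,L_5\}
\]
are concurrent triples, with exceptional curves $E_1,\dots,E_4$ respectively.
Blow up $E_1\cap L_1$, $E_2\cap L_0$, $E_3\cap L_0$ and $E_4\cap L_5$.
We obtain the disjoint chains
\[
(L_0,E_1,L_2),\qquad (L_1,E_4,L_3,E_2,L_4),\qquad (L_5,E_3,L_6)
\]
of types $[4,2^2]$, $[3,2^4]$ and $[3,2^2]$.
Their contraction $S$ has rank one.
The exceptional curve over $E_3\cap L_0$ has $(-K_S)$-degree $1-\frac27-\frac35>0$, so $S$ is a log del Pezzo surface.
Its singular points $\frac1{10}(1,3)$, $\frac1{11}(1,5)$ and $\frac17(1,3)$ are residual.

By (D2), a log deformation over an Artinian ring $R$ gives lifts of the seven points to $\PP^2_R$ which preserve all collinearities.
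Normalize four of them to the standard frame.
The other three are then $[1:1:0]$, $[1:0:1]$ and $[0:1:1]$.
They are collinear, so $2=0$ in $R$.
\end{eg}

\begin{eg}\label{eg:3}
Let $p=3$, and blow up $\PP^2$ at the eight affine points $(i,j)\in\F_3^2\setminus\{0\}$, with exceptional curves $E_{ij}$.
Blow up $E_{11}\cap\{x+y=-1\}$ and $E_{10}\cap\{x=1\}$.
Blow up the common point of the lines $\{x=i\}$, with exceptional curve $E_\infty$, and then blow up $E_\infty\cap\{x=1\}$.
We obtain the disjoint chains
\begin{align*}
&(\{x=-1\},\,E_\infty,\,\{x=0\}) &&\text{of type }[3,2^2],\\
&(\{x=1\},\,E_{11},\,\{y=1\},\,\{y=-1\}) &&\text{of type }[5,2^3],\\
&(\{x+y=-1\},\{x+y=1\},E_{10},\{x-y=1\},\{x-y=-1\}) &&\text{of type }[3,2^4].
\end{align*}
Their contraction $S$ has rank one.
The last exceptional curve has $(-K_S)$-degree $1-\frac27-\frac{12}{17}=\frac1{119}$, so $S$ is a log del Pezzo surface.
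Its singular points $\frac17(1,3)$, $\frac1{17}(1,4)$ and $\frac1{11}(1,5)$ are residual.

A log deformation over an Artinian ring $R$ lifts the nine points and the nine lines above to $\PP^2_R$, with their incidences.
Choose coordinates in which the three concurrent lines are $x=-1,0,1$, and write the lifted affine points as $(i,y_{i,j})$.
The other six lines give
\[
y_{-1,j}+y_{1,-j-h}=2y_{0,h}\qquad(j\in\F_3,\ h=\pm1).
\]
Summing over $j$ for each $h$, we get $6y_{0,1}=6y_{0,-1}$.
As $2(y_{0,1}-y_{0,-1})$ is a unit, $3=0$ in $R$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Formal lifts of $S$ are algebraizable because $H^2(S,\sO_S)=0$.

(1): By Proposition \ref{prop:unobs} and Lemma \ref{lem:six}, it suffices to show $\mc H(Y,D')=0$ when $p=5$ and $S$ is neither No.~3 nor No.~6.
If $S$ is not in Table \ref{tab:main}, this follows from Propositions \ref{prop:dominate} and \ref{prop:list}.
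Otherwise $B$ lies over a Du Val point, and we apply Lemma \ref{lem:fib} to a fibration pulled back from $V$.
For Nos.~1, 2 and 12, take $|2b_0+b_1+b_4|$.
The only horizontal component of $D'$ is $Q$, of degree two.
For Nos.~4, 5 and 7--11, take $|3s_2+2b_4+b_3+Q|$.
The only horizontal component of $D'$ is $a_2$, of degree three.

(2): Both singular points of $S_*$ are residual.
By Lemma \ref{lem:partial}, $S_*$ has a $\Q$-Gorenstein lift over $R$ if and only if it is log liftable over $R$.
So the assertion follows from Theorem \ref{thm:main}.

(3): This follows from Lemma \ref{lem:partial} (2) and Examples \ref{eg:2} and \ref{eg:3}.
\end{proof}

\begin{thebibliography}{ABL}

\bibitem[AK]{AK} M.~Akhtar and A.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.

\bibitem[Art]{Art} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974).

\bibitem[ABL]{ABL} E.~Arvidsson, F.~Bernasconi and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022); arXiv:2006.03571.

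\bibitem[BW]{BW} D.~Burns and J.~Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974).

\bibitem[Car]{Car} J.~Carvajal-Rojas, \emph{Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[Gra]{Gra} P.~Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[HP]{HP} P.~Hacking and Yu.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010).

\bibitem[Har]{Har} N.~Hara, \emph{Classification of two-dimensional $F$-regular and $F$-pure singularities}, Adv. Math. \textbf{133} (1998).

\bibitem[Kaw]{Kaw} T.~Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022); arXiv:2108.03768.

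\bibitem[KM]{KM} S.~Keel and J.~M\textsuperscript{c}Kernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

\bibitem[Lac]{Lac} J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, arXiv:2005.14544.

\bibitem[LN]{LN} Y.~Lee and N.~Nakayama, \emph{Simply connected surfaces of general type in positive characteristic via deformation theory}, Proc. Lond. Math. Soc. \textbf{106} (2013); arXiv:1103.5185.

\bibitem[LS]{LS} C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014).

\bibitem[Nag]{Nag} M.~Nagaoka, \emph{Non-log liftable log del Pezzo surfaces of rank one in characteristic five}, arXiv:2109.10558.

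\bibitem[PP]{PP} K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.

\end{thebibliography}

\end{document}
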